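\documentclass[a4paper,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem,parskip,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\codim}{codim}

\title{$R_\infty$--property for finite index subgroups of torsion-free nilpotent groups}
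\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A group has the $R_\infty$--property if each of its automorphisms has infinitely many twisted conjugacy classes. Lathouwers and Witdouck found a finitely generated torsion-free nilpotent group which lacks this property while some of its finite index subgroups have it. We determine all commensurability classes in which this happens. In nilpotency class at least three, a finite index subgroup with the $R_\infty$--property exists if and only if every automorphism has a root of unity as an eigenvalue. In class two the same criterion holds for the eigenvalues on the commutator subgroup, with two explicit families of exceptions. The least Hirsch length in which the property fails to be a commensurability invariant is $5$, and it is $7$ for 2-step nilpotent groups. If the 2-step nilpotent group must have a subgroup with the property of every index $n\geq2$, it is $8$.
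\end{abstract}

\section{Introduction}

Let $\varphi$ be an automorphism of a group $G$. Its \textit{Reidemeister number} $R(\varphi)$ is the number of orbits of the action $z\cdot x=zx\varphi(z)^{-1}$ of $G$ on itself, and $G$ has the \textit{$R_\infty$--property} if $R(\varphi)=\infty$ for all $\varphi$. Two groups are \textit{commensurable} if they have isomorphic finite index subgroups. In general the $R_\infty$--property is not a commensurability invariant, see \cite{gw,sw}.

Lathouwers and Witdouck showed that invariance fails even among finitely generated torsion-free nilpotent groups. Their main theorem \cite[Theorem 1.2]{lw} gives a 2-step nilpotent group without the $R_\infty$--property which has, for each $n\geq 2$, a subgroup of index $n$ with the property. The example comes from a graph and has Hirsch length $17$. This leads to the following question.

\begin{question}\label{q}
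On which commensurability classes of finitely generated torsion-free nilpotent groups is the $R_\infty$--property constant?
\end{question}

From now on, nilpotent groups are finitely generated and torsion-free. We write $h(G)$ for the Hirsch length of $G$ and $M(G)$ for its rational Mal'cev Lie algebra. The \textit{eigenvalues} of an automorphism of $G$ are those of the induced map on $M(G)$. A linear map is \textit{integer-like} if its characteristic polynomial lies in $\Z[X]$ and its determinant is $\pm1$.

One half of Question \ref{q} is settled by \cite[Proposition 1.1]{lw}: \textit{all} nilpotent groups commensurable with $G$ have the $R_\infty$--property exactly when all integer-like automorphisms of $M(G)$ have eigenvalue $1$. The other half is to decide when \textit{at least one} of them has it. A sufficient condition for 2-step nilpotent groups associated to graphs is given in \cite[Theorem 6.2]{lw}, and Dekimpe and Lathouwers \cite{dl} proved that no 2-step nilpotent group of Hirsch length at most $6$ has the property. Our main result settles this half for all nilpotent groups.

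\begin{theorem}\label{thm:main}
Let $G$ be a finitely generated torsion-free nilpotent group of class $c$. Then $G$ has a finite index subgroup with the $R_\infty$--property if and only if one of the following holds.
\begin{enumerate}
\item $c\geq3$ and every automorphism of $G$ has a root of unity as an eigenvalue.
\item $c=2$, every automorphism of $G$ has a root of unity as an eigenvalue on $\gamma_2(G)$, and
\[h(\gamma_2(G))\neq1,\qquad \big(h(\gamma_2(G)),\,h(G/Z(G))\big)\neq(2,4).\]
\end{enumerate}
If neither holds, then no nilpotent group commensurable with $G$ has the $R_\infty$--property.
\end{theorem}

The eigenvalue condition in (i) says that $G$ has no \textit{tame} automorphism, that is, none whose powers all have finite Reidemeister number. Combining the theorem with \cite[Proposition 1.1]{lw} answers Question \ref{q}.

\begin{corollary}
The $R_\infty$--property is non-constant on the commensurability class of $G$ if and only if $G$ satisfies (i) or (ii) and $M(G)$ has an integer-like automorphism without eigenvalue $1$.
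\end{corollary}

In section \ref{sec:graphs} we make the criterion explicit for all nilpotent quotients of right-angled Artin groups, which gives non-constant classes in every nilpotency class $c\geq3$. We also find the smallest examples. Part (iii) below is the optimal form of \cite[Theorem 1.2]{lw}.

\begin{theorem}\label{thm:small}
\begin{enumerate}
\item The least Hirsch length of a nilpotent group without the $R_\infty$--property which is commensurable with a nilpotent group with this property is $5$.
\item Among 2-step nilpotent groups, it is $7$.
\item The least Hirsch length of a 2-step nilpotent group without the $R_\infty$--property which has, for every $n\geq2$, a subgroup of index $n$ with this property is $8$.
\end{enumerate}
\end{theorem}

The proof of Theorem \ref{thm:main} has two parts. In section \ref{sec:flags} we show that a diagonalizable automorphism of a nilpotent Lie algebra which preserves a generic flag is very restricted. In section \ref{sec:lattices} we construct a lattice whose automorphisms obey the same restrictions modulo a prime. Cutting down the automorphism group by a choice of lattice is the idea of \cite{lw}, where it is done with weights on edges. Our use of a highest weight vector and its parabolic stabilizer is modelled on the local structure theorem of Brion, Luna and Vust \cite{blv}, although that theorem is not needed.

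\section{Preliminaries}

For a Lie algebra $L$ we write $L'=[L,L]$, $Z$ for the centre and $C(E)$ for the centralizer of a subspace $E$. A \textit{lattice} in a rational vector space is the $\Z$-span of a basis.

\subsection{Groups and their Mal'cev Lie algebras}

We regard $G$ as a subgroup of $L=M(G)$, multiplied by the Baker--Campbell--Hausdorff (BCH) formula. It then lies between two lattices of $L$, and its automorphisms extend to integer-like automorphisms of $L$. Commensurable nilpotent groups have isomorphic Mal'cev Lie algebras. See \cite[Chapter 6]{segal} for these facts.

\begin{lemma}[\cite{rom,dg}]
An automorphism $\varphi$ of a nilpotent group has $R(\varphi)=\infty$ if and only if it has eigenvalue $1$.
\end{lemma}

\begin{lemma}\label{lem:power}
\begin{enumerate}
\item For each lattice $\Lambda\subset L$ there is a $k>0$ such that $k\Lambda$ is a finite index subgroup of $G$.
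\item Each integer-like automorphism $\varphi$ of $L$ has a positive power which restricts to an automorphism of $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
For sufficiently divisible $k$, the lattice $k\Lambda$ lies in $G$ and is closed under the BCH product. It contains a power of each element of $G$, so it has finite index.

For (ii), take a lattice $\Lambda$ with $\varphi(\Lambda)=\Lambda$, and $k$ with $k\Lambda\subset G\subset k^{-1}\Lambda$. Given $K>0$, some power $\psi$ of $\varphi$ is trivial on $\Lambda/K\Lambda$. For sufficiently divisible $K$, the BCH formula gives $x^{-1}\psi^{\pm1}(x)\in k\Lambda$ for all $x\in G$. Hence $\psi(G)=G$.
\end{proof}

In particular, conditions (i) and (ii) of Theorem \ref{thm:main} depend only on $M(G)$.

\subsection{2-step nilpotent groups}\label{sec:2step}

A 2-step nilpotent group is determined by the lattices $V_\Z=G/\sqrt{\gamma_2(G)}$ and $W_\Z=\sqrt{\gamma_2(G)}$, in $V=L/L'$ and $W=L'$, and by the bracket $V_\Z\times V_\Z\to W_\Z$. Indeed, lifts of bases and their commutators give a presentation. The presentation shows three things.
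\begin{itemize}
\item Any lattices with $[V_\Z,V_\Z]\subset W_\Z$ occur.
\item Any pair of automorphisms of $V_\Z$ and $W_\Z$ which respects the bracket is induced by an automorphism of $G$.
\item Sublattices $\tilde V$, $\tilde W$ with $[\tilde V,\tilde V]\subset\tilde W$ belong to a subgroup of index $[V_\Z:\tilde V][W_\Z:\tilde W]$.
\end{itemize}
We identify $W^*$ with the space of alternating forms $\xi\circ[\cdot,\cdot]$, $\xi\in W^*$, inside $\Lambda^2V^*$.

\begin{lemma}\label{lem:DL}
A 2-step nilpotent group $G$ with $h(\gamma_2(G))=1$ or $h(\gamma_2(G))+h(G/Z(G))\leq6$ does not have the $R_\infty$--property.
\end{lemma}
\begin{proof}
The first case is \cite[Theorems 2.2 and 2.3]{dl}. In the second, \cite[Lemma 3.4]{lw} gives $G\cong\Z^a\times G_0$ with $Z(G_0)=\sqrt{\gamma_2(G_0)}$. So $h(G_0)\leq6$, and $G_0$ has an automorphism without eigenvalue $1$ by \cite[Theorem 5.1]{dl}. Extend it by $-1$ on $\Z^a$.
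\end{proof}

\begin{lemma}\label{lem:rank2}
If $\dim W\geq2$ and all forms in $W^*$ have rank at most $2$, then $G$ has an automorphism with no root of unity as an eigenvalue on $W$.
\end{lemma}
\begin{proof}
The supports of the non-zero forms are planes in $V^*$, any two of which meet. So they share a line or lie in a 3-dimensional space. Thus $W^*=\alpha\wedge U$ with $\alpha\notin U$, or $W^*=\Lambda^2U$ with $\dim U=3$. Choose an integer-like map on $U$ with no root of unity as an eigenvalue. Extend it by the identity on a complement, which contains $\alpha$ in the first case. It preserves $W^*$, and its eigenvalues there are those on $U$, or their inverses up to sign. Apply Lemma \ref{lem:power}.
\end{proof}

\begin{lemma}\label{lem:breadth}
If an alternating bilinear map $\beta$ on a complex vector space $E$ satisfies $\dim\beta(x,E)\leq1$ for all $x$, then its values span a space of dimension at most $1$.
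\end{lemma}
\begin{proof}
Given $x,x'$ outside the radical, choose $y$ with $\beta(x,y)\neq0\neq\beta(x',y)$. Then $\beta(x,E)=\beta(y,E)=\beta(x',E)$.
\end{proof}

\section{Automorphisms preserving a generic flag}\label{sec:flags}

In this section $L$ denotes the complexification of a rational nilpotent Lie algebra with $\dim L'\geq2$. We put $n=\dim L$ and $r=\dim L/L'$.

\subsection{Generic flags}

A complete flag $F_1\subset\dots\subset F_n=L$ is \textit{generic} if it lies on no proper closed subvariety of the flag variety defined over $\Q$. An object \textit{depends only on} certain members of the flag if it is defined over their field of definition. The projections to partial flag varieties have irreducible fibres. Hence, once some members are fixed, the others satisfy every non-empty Zariski open condition which depends only on the fixed ones. We refer to this as \textit{genericity}. For example, $L=F_r\oplus L'$, and a subspace which contains $F_{j+1}$ and depends only on $F_1,\dots,F_j$ must be $L$.

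Fix a generic flag and a diagonalizable automorphism $s$ preserving it. Choose eigenvectors $e_i$ with $F_j=\langle e_1,\dots,e_j\rangle$, and write
\[se_i=t_ie_i,\qquad u_i=t_{n+1-i},\qquad N=\ad e_1.\]
Let $L_t$ be the $t$-eigenspace of $s$. The rank $b$ of $N$ is the maximal rank of an inner derivation, and $b\geq2$ by Lemma \ref{lem:breadth}. By genericity, $\dim NF_j=\min(j-1,b)$.

\begin{lemma}\label{lem:position}
Let $I$ be an $s$-invariant subspace. Assume that it depends only on $F_1,\dots,F_k$, or that it depends only on $F_1,\dots,F_k,F_{n-1}$ and is not contained in $F_{n-1}$, where $k<n$. Then the eigenvalues of $s$ on $(I+F_k)/F_k$ are $u_1,\dots,u_d$, where $d$ is the dimension of this space. If $I\subset L'$ and $k\leq r$, these are the eigenvalues on $I$.
\end{lemma}
\begin{proof}
By genericity $(I+F_k)/F_k$ is a complement of $F_{n-d}/F_k$, so it is isomorphic to $L/F_{n-d}$. For the last claim, $F_k\cap L'=0$.
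\end{proof}

\begin{lemma}\label{lem:centralizer}
If $1\le j<n$ and $F_{j+1}\subset F_j+C(F_j)$, then $L=F_j+Z$.
\end{lemma}
\begin{proof}
By genericity $L=F_j+C(F_j)$, so $\codim C(F_j)\leq j$. Suppose that $C(F_j)\neq Z$. For $i<j$ the subspace $C(C(F_i))$ is then proper, so it does not contain $F_{i+1}$. Hence $C(F_{i+1})\subsetneq C(F_i)$. Since $\codim C(F_1)=b$, we get $\codim C(F_j)\geq b+j-1>j$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:tail}
Suppose that $t_1=\dots=t_j=1$ and $t_{j+1}\neq1$, with $j\geq2$. Let $D$ be the derived algebra of the subalgebra generated by $F_j$. Then $j<r$, and
\[L=F_j+Z\qquad\text{or}\qquad D=NF_j\neq NL.\]
In the first case $s$ is trivial on $L/Z$ and on $L'$.
\end{lemma}
\begin{proof}
A diagonalizable automorphism which is trivial on $L/L'$ is the identity, so $j<r$. Put $t=t_{j+1}$.

Suppose that $NF_j\neq NL$, and let $d=\dim NF_j$. Then $NF_{j+1}$ has dimension $d+1$, so Lemma \ref{lem:position} gives $u_1=\dots=u_d=1$ and $u_{d+1}=t$. The space $D\subset L'\cap L_1$ contains $NF_j$. By the same lemma its dimension is at most $d$, so $D=NF_j$.

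Suppose that $NF_j=NL$. Then $NL\subset L_1$, and so $Ne_{j+1}\in L_1\cap L_t=0$. For all $x$ we have $[x,\ker N]\subset NL$, since otherwise $\ad(e_1+\varepsilon x)$ would have rank larger than $b$ for small $\varepsilon\neq0$. Hence $[F_j,e_{j+1}]\subset L_1\cap L_t=0$, and Lemma \ref{lem:centralizer} gives $L=F_j+Z$. Finally, this equality implies $L'=[F_j,F_j]\subset L_1$.
\end{proof}

\subsection{Nilpotency class at least three}

We call a hyperplane of $L$ \textit{characteristic} if it is rational and invariant under $\Aut(L)$.

\begin{proposition}\label{prop:three}
Assume that $L$ has class at least $3$.
\begin{enumerate}
\item If $H$ is a characteristic hyperplane, then $s$ is trivial on $L/H$.
\item If there is no characteristic hyperplane, then $s$ is trivial on $L/Z$ and on $L'$. If moreover $\dim Z/(Z\cap L')\leq1$, then $s=1$.
\end{enumerate}
\end{proposition}
\begin{proof}
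In characteristic zero, a Lie algebra with $(\ad x)^2=0$ for all $x$ has class at most $2$. So $N^2\neq0$, and by genericity $N^2e_2\neq0$. The lines $NF_2$ and $N^2F_2$ have eigenvalues $t_1t_2$ and $t_1^2t_2$, and both equal $u_1$ by Lemma \ref{lem:position}. Thus $t_1=1$, which proves (i) because $F_1\not\subset H$. These lines are distinct since $N$ is nilpotent. Applying the lemma to their sum gives
\begin{equation}\label{eq:u12}
u_1=u_2=t_2.
\end{equation}

\textit{Step 1: if $t:=t_2\neq1$, then there is a characteristic hyperplane.} Put $w=[e_1,e_2]$. The space $[F_2,w]$ has dimension at most $2$, so it lies in $L_t$ by \eqref{eq:u12}. As $[e_2,w]\in L_{t^2}$, we get $[e_2,w]=0$. Therefore the line $\C e_2=F_2\cap C(w)$ depends only on $F_2$.

Now $NF_3$ and $[e_2,F_3]$ have dimension at most $2$ and depend only on $F_1,F_2,F_3$. By Lemma \ref{lem:position} and \eqref{eq:u12}, their eigenvectors with eigenvalue different from $t$ lie in $F_3$. If $t_3\neq t$, this gives $Ne_3=\alpha e_1+\beta e_3$. Then $\beta=0$ since $N$ is nilpotent, and $\alpha=0$ since $e_1\notin L'$. This contradicts $\dim NF_3=2$, so $t_3=t$. It follows that
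\[[e_2,e_3]\in F_3\cap L_{t^2}\cap L'\subset\C e_1\cap L'=0.\]
Thus $[e_2,F_3]=\C w$, and by genericity $[e_2,L]=\C w$.

The cone $Y=\{y\mid\operatorname{rank}\ad y\leq1\}$ is defined over $\Q$ and is $\Aut(L)$-invariant. It contains $e_2$ but not $e_1$. A generic line in $\mathbb P(L)$ misses the components of codimension at least $2$, so $e_2$ lies on a component of codimension $1$. Let $q$ be a reduced rational equation for the union of the components of codimension $1$. It divides a non-zero $2\times2$ minor of $\ad y$, so $\deg q\leq2$. Since $q\circ s$ is a multiple of $q$ and $q(se_1)=q(e_1)\neq0$, we have $q\circ s=q$.

If $\deg q=2$, then $q(x_1e_1+x_2e_2)=\alpha x_1^2+\beta x_1x_2$, and invariance forces $\beta=0$. This is impossible, as a generic line meets a reduced quadric in two distinct points. So $q$ is linear and its kernel is a characteristic hyperplane.

\textit{Step 2: proof of (ii).} By Step 1 we have $t_1=t_2=1$. Assume that $s\neq1$ and take $j$ as in Lemma \ref{lem:tail}. If $D=NF_j\neq NL$, then $NF_j$ is $N$-invariant. But, given $F_1$, it is a generic subspace of $NL$ of a dimension strictly between $0$ and $b$. So $N$ is scalar on $NL$, contradicting $N^2\neq0$.

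Hence $L=F_j+Z$ with $j<r$, and $s$ is trivial on $L/Z$ and $L'$. Moreover $\dim Z\geq\dim L'+1$, while $\dim(Z\cap L')\leq\dim L'-1$ because $L'$ is not central. So $\dim Z/(Z\cap L')\geq2$.
\end{proof}

\subsection{Nilpotency class two}

\begin{proposition}\label{prop:two}
Assume that $L$ has class $2$, that some form $\xi\circ[\cdot,\cdot]$ has rank at least $4$, and that $(\dim L',\dim L/Z)\neq(2,4)$. Then $s$ acts as a scalar $\lambda$ on $L/Z$ and as $\lambda^2$ on $L'$.
\end{proposition}
\begin{proof}
Note that $r\geq\dim L/Z\geq4$. Let $\xi$ be a functional with kernel $F_{n-1}$ and put $\omega=\xi\circ[\cdot,\cdot]$, so that $\omega(sx,sy)=u_1\omega(x,y)$. By genericity $\omega$ is non-degenerate on $F_2$ and on $F_4$. Together with Lemma \ref{lem:position} for $NF_3$, this gives
\[t_1t_2=t_3t_4=u_1,\qquad t_1t_3=u_2.\]
For a symplectic basis $x_1,y_1,x_2,y_2$ of $(F_4,\omega)$, put $z=[x_1,y_1]+[x_2,y_2]$. This is the image under the bracket of the bivector dual to $\omega|_{F_4}$. Hence the line $\C z$ depends only on $F_4$ and $F_{n-1}$, and $sz=u_1z$. Also $\xi(z)=2$, so $z\notin F_{n-1}$.

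Since $\dim[F_4,F_4]\geq2$, genericity of $F_2$ gives $[F_2,F_2]\neq\C z$. Lemma \ref{lem:position} for $[F_2,F_2]+\C z$ yields $u_2=u_1$. Therefore
\[t_2=t_3,\qquad t_1=t_4.\]

\textit{Step 1: $t_1=t_2$ if $\dim L'\geq3$.} We claim that $z\notin NF_3$ and $u_3\in\{t_1^2,t_2^2\}$.

If $b\geq3$, then $NF_4$ has dimension $3$, so $u_3=t_1t_4=t_1^2$. Given $F_1,F_4,F_{n-1}$, the plane $NF_3$ is generic in $NF_4$, so it does not contain $z$.

If $b=2$, then $NF_3=NL$. The inclusion $[F_3,F_3]\subset NL$ would give $L'=NL$ by genericity, which is false. So $\dim[F_3,F_3]=3$ and $u_3=t_2t_3=t_2^2$. Suppose that $z\in NF_3$. By genericity of $F_1$ in $F_4$, the bracket $F_4\times F_4\to L'/\C z$ then satisfies the hypothesis of Lemma \ref{lem:breadth}. This gives $\dim[F_4,F_4]\leq2$, a contradiction.

So the claim holds. The 3-dimensional space $NF_3+\C z$ lies in $L_{u_1}$, so $u_3=u_1=t_1t_2$ by Lemma \ref{lem:position}. Hence $t_1=t_2$.

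\textit{Step 2: $t_1=t_2$ if $\dim L'=2$.} Here $r\geq\dim L/Z\geq5$, and $s$ is the scalar $u_1$ on $L'$. Let $\omega'$ be the form given by a non-zero rational functional on $L'$. By genericity this functional and $\xi$ span the dual of $L'$. Let $v$ span the radical of $\omega|_{F_5}$. Then $v\notin F_4$ and $sv=t_5v$.

The functional $\ell=\omega'(v,\cdot)$ on $F_4$ is non-zero. Otherwise $v\in C(F_4)$, and Lemma \ref{lem:centralizer} would give $\dim L/Z\leq4$. Define $v'\in F_4$ by $\omega(v',\cdot)=\ell$ on $F_4$. Since $s$ multiplies both forms by $u_1$, we have $sv'=t_5v'$. Up to scalars, $\ell$ and $v'$ depend only on $F_4,F_5,F_{n-1}$. So $\ell(e_1)\neq0$ and $v'\notin F_3$ by genericity. The first fact gives $t_5t_1=u_1$, that is $t_5=t_2$. The second gives $t_5=t_4=t_1$.

\textit{Step 3.} We now know that $t_1=\dots=t_4$. Call this value $\lambda$. The map which is $\lambda$ on $F_r$ and $\lambda^2$ on $L'$ is an automorphism, preserves the flag and commutes with $s$. Dividing $s$ by it, we may assume that $\lambda=1$. By Lemma \ref{lem:tail} it remains to exclude that $[F_j,F_j]=NF_j\neq NL$ for some $j\geq4$.

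Suppose that this holds and let $i\in\{3,4\}$. Given $F_1,\dots,F_i$, the space $NF_j/NF_i$ is a generic proper subspace of $NL/NF_i$, so it contains no non-zero subspace depending only on $F_1,\dots,F_i$. Hence $[F_i,F_i]=NF_i$, which has dimension $i-1$.

So the forms $\xi'\circ[\cdot,\cdot]$ restrict to a 3-dimensional space of forms on $F_4$, and a non-zero member of this space vanishes on $F_3$. A non-zero alternating form which vanishes on a hyperplane of $F_4$ has rank $2$, and it vanishes only on the pencil of hyperplanes containing its radical. As $\omega|_{F_4}$ is non-degenerate, the members of rank $2$ form a curve in $\mathbb P^2$. Thus $F_3$ lies in a family of hyperplanes of $F_4$ which has dimension at most $2$ and depends only on $F_4$. This contradicts genericity.
\end{proof}

\section{From flags to lattices}\label{sec:lattices}

In this section $L$ is a rational Lie algebra of dimension $n$ and $L_\C=L\otimes\C$. For a prime $p$ we fix an isomorphism $\overline\Q_p\cong\C$.

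\begin{proposition}\label{prop:transfer}
Let $\mathcal S$ be a normal algebraic subgroup of $\Aut(L_\C)$, defined over $\Q$, which contains every diagonalizable automorphism preserving a generic flag. For each prime $p$ there is a lattice $\Lambda\subset L$ such that $\mathcal S$ contains every automorphism of $L\otimes\Q_p$ which preserves $\Lambda\otimes\Z_p$ and has finite order prime to $p$.
\end{proposition}
\begin{proof}
\textit{Step 1: a function on bases.} Call a flag \textit{bad} if it is preserved by a diagonalizable automorphism outside $\mathcal S$. The bad flags form a constructible set, which is stable under $\Aut(L_\C)$ and under field automorphisms of $\C$. It contains no generic flag, whereas every non-empty open set does. So its closure $\mathcal Z$ is a proper, $\Aut(L_\C)$-invariant closed set defined over $\Q$.

The group $\GL_n$ acts simply transitively from the right on the bases of $L_\C$. The subgroup $B$ of upper triangular matrices does not change the flag of a basis. Let $\mu$ send a basis to its structure constants. This is an orbit map onto a $\GL_n$-orbit $X\subset\C^{n^3}$, so it is open as a map to $X$. Its fibres are the $\Aut(L_\C)$-orbits. The set $\tilde{\mathcal Z}$ of bases with flag in $\mathcal Z$ is therefore mapped onto a proper closed subset of $X$.

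Consequently the functions $P\circ\mu$ which vanish on $\tilde{\mathcal Z}$, with $P$ a rational polynomial, form a non-zero locally finite $B$-module over $\Q$. Let $f$ be an eigenvector of $B$ in it, with character $\chi$. Scale $f$ and choose a rational basis on which $f=1$. Use this basis to identify $L$ with $\Q^n$, and bases with the columns of matrices. Then $f\in\Q[\GL_n]$ satisfies
\[f(1)=1,\qquad f(agb)=\chi(b)f(g)\quad(a\in\Aut(L_\C),\ b\in B),\]
and the flag of $g$ is not bad if $f(g)\neq0$.

\textit{Step 2: the lattice.} Write $f=\sum_\nu f_\nu$, where $f_\nu(tg)=\nu(t)f_\nu(g)$ for diagonal $t$. For lower unitriangular $u$ and $b\in B$ we have
\[f(tub)=\chi(t)\chi(b)f(tut^{-1}),\]
and conjugation by $t$ multiplies the entry $u_{ij}$ by $t_i/t_j$. Hence $\Delta:=f_\chi$ satisfies $\Delta(ub)=\chi(b)$, and each other $\nu$ which occurs is $\chi$ times a non-empty product of characters $t_i/t_j$ with $i>j$.

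It follows that $\Delta$ is a product of integer powers of the leading principal minors. As $\Delta$ is regular, only the determinant can have a negative exponent, so $\Delta\in\Z[\GL_n]$. Put $\tau=\operatorname{diag}(p^k,p^{2k},\dots,p^{nk})$. For large $k$ the function $f_\tau(g)=\chi(\tau)^{-1}f(\tau g)$ has $p$-integral coefficients and
\[f_\tau\equiv\Delta\pmod p.\]
Let $\Lambda=\tau\Z^n$.

\textit{Step 3: its automorphisms.} Let $s=\tau\sigma\tau^{-1}$ be an automorphism, where $\sigma\in\GL_n(\Z_p)$ has finite order prime to $p$. Then $f_\tau(\sigma g)=f_\tau(g)$. So the reduction $\bar\sigma$ lies in
\[\mathcal P=\{\bar g\in\GL_n(\overline\F_p)\mid \Delta(\bar g\,\cdot)\text{ is a non-zero multiple of }\Delta\}.\]
This closed subgroup contains the lower triangular matrices. It is therefore connected and has the diagonal matrices as a maximal torus. Since $\bar\sigma$ is semisimple, there is a $\bar g\in\mathcal P$ with $\bar g^{-1}\bar\sigma\bar g$ diagonal. Note that $\Delta(\bar g)\neq0$, because $\Delta(1)=1$.

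The spectral projections of $\sigma$ are integral, as its order is prime to $p$. So the columns of $\bar g$ lift to eigenvectors of $\sigma$ over $\overline\Z_p$, and these form a matrix $g$ for which $f_\tau(g)$ is a unit. Thus $\tau g$ is a basis of eigenvectors of $s$ whose flag is not bad. Hence $s\in\mathcal S$.
\end{proof}

\section{The $R_\infty$--property and commensurability}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $L=M(G)$ and $n=\dim L$.

\textit{Necessity.} Assume that neither (i) nor (ii) holds. As both conditions depend only on $L$, it suffices to find an automorphism of $G$ without eigenvalue $1$. For $c\leq1$ take $-1$, and for $c\geq3$ such an automorphism exists by assumption.

Let $c=2$. The two numerical exceptions are covered by Lemma \ref{lem:DL}. Otherwise some $\varphi\in\Aut(G)$ has no root of unity as an eigenvalue on $W$. After passing to a power, $-1$ is not an eigenvalue of $\varphi$. Compose $\varphi$ with an automorphism inducing $-1$ on $V$ and $1$ on $W$.

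\textit{Sufficiency.} Assume (i) or (ii), and let $d=\dim L/Z$. In case (i), let $\mathcal S$ be the group of automorphisms of $L_\C$ which satisfy the conclusion of Proposition \ref{prop:three}. In case (ii), some form has rank at least $4$ by Lemma \ref{lem:rank2}, and we define $\mathcal S$ by the conclusion of Proposition \ref{prop:two}. In both cases Proposition \ref{prop:transfer} applies. Choose a prime
\[p>n+1,\qquad p\equiv-1\pmod{2d},\]
and let $\Lambda$ be the resulting lattice. After scaling, $\Lambda$ is a finite index subgroup of $G$ by Lemma \ref{lem:power}. We show that every automorphism $\varphi$ of this subgroup has eigenvalue $1$.

The closure of $\langle\varphi\rangle$ in $\GL(\Lambda\otimes\Z_p)$ is the product of a pro-$p$ group and a finite group of order prime to $p$. Accordingly $\varphi=su$, where $s$ and $u$ are automorphisms of $L\otimes\Q_p$, $u^{p^k}\to1$, and $s$ has finite order prime to $p$. Thus $s\in\mathcal S$.

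Suppose that $\varphi$ has a root of unity $\zeta$ as an eigenvalue on a characteristic subquotient on which $s$ is trivial. Then $\zeta$ is an eigenvalue of $u$, so its order is a power of $p$. Its degree over $\Q$ is at most $n<p-1$, so $\zeta=1$. It remains to find such a subquotient. Recall that a power of $\varphi$ is an automorphism of $G$.

In case (ii) we take $L'$. Indeed, $s$ is a scalar $\lambda\in\Q_p$ on $L/Z$. This is a root of unity of order prime to $p$, so $\lambda^{p-1}=1$. As $\varphi$ has determinant $\pm1$ on $L/Z$, we also have $\lambda^{2d}\equiv1\pmod p$, hence $\lambda^{2d}=1$. Since $\gcd(p-1,2d)=2$, we get $\lambda^2=1$, and $s$ is trivial on $L'$.

In case (i), if there is a characteristic hyperplane $H$, we take $L/H$, on which $\varphi$ acts as $\pm1$. Assume that there is none, and put $a=\dim Z/(Z\cap L')$. If $a\leq1$, then $s=1$ and we take $L$. If $a\geq2$, we claim that one of $L/Z$ and $L'$ will do.

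Suppose not, so that $\varphi$ has no root of unity as an eigenvalue on either space. Write $L=L_0\oplus\Q^a$ with $\Q^a$ central and $L'\subset L_0$. Let $\varphi_0$ be the composition of $\varphi|_{L_0}$ with the projection onto $L_0$. It is a Lie algebra map, and it agrees with $\varphi$ on $Z(L_0)=Z\cap L'$ and on $L_0/Z(L_0)=L/Z$. So it is an integer-like automorphism with no root of unity as an eigenvalue. Since $a\geq2$, some $A\in\GL_a(\Z)$ has the same property. By Lemma \ref{lem:power}, a power of $\varphi_0\oplus A$ is an automorphism of $G$, which contradicts (i).
\end{proof}

\section{Graphs and minimal examples}

\subsection{Nilpotent quotients of right-angled Artin groups}\label{sec:graphs}

We follow the conventions of \cite{lw}. For a finite simple graph $\Gamma$, the group $A(\Gamma,c)$ is the largest nilpotent group of class at most $c$ generated by the vertices in which non-adjacent vertices commute. The \textit{coherent component} $[v]$ consists of $v$ and the vertices $w$ for which the transposition $(v\,w)$ is an automorphism of $\Gamma$. Put
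\[\eta(\Gamma)=\min\big\{\,|[v]\cup[w]|\ \big|\ \{v,w\}\text{ is an edge}\,\big\}.\]

\begin{corollary}\label{cor:graphs}
Let $\Gamma$ have an edge and let $c\geq2$. Then $A(\Gamma,c)$ has a finite index subgroup with the $R_\infty$--property if and only if one of the following holds.
\begin{enumerate}
\item $c\geq3$, and $\eta(\Gamma)\leq c$ or some coherent component is a single vertex.
\item $c=2$, $\eta(\Gamma)=2$, and $\Gamma$ without its isolated vertices is neither one edge nor two disjoint edges.
\end{enumerate}
\end{corollary}
\begin{proof}
The eigenvalue computation is the one used for Anosov automorphisms in \cite{dm,dw}. A linear map $v\mapsto\alpha_vv$ induces an automorphism of the Lie algebra of $A(\Gamma,c)$ with eigenvalues $\prod\alpha_v^{m_v}$, where $m$ runs over the multidegrees which occur. The support of such an $m$ is a single vertex in degree $1$, and it contains an edge in higher degree. The indicator function of each connected set of at most $c$ vertices occurs, see \cite{dw}.

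By \cite{dema} (see \cite[Theorem 5.1]{lw}), the linear maps on the span of the vertices which preserve the defining relations form an algebraic group. Its identity component is block triangular, with one full general linear block for each coherent component. Every automorphism of $A(\Gamma,c)$ has a power which lies in this component and has blocks of determinant $1$. The semisimple part of that power is conjugate to a diagonal map with $\prod_{w\in[v]}\alpha_w=1$ for all $v$. So it has eigenvalue $1$ in degree $1$ if some component is a single vertex, and in degree $\eta(\Gamma)\geq2$ if $\eta(\Gamma)\leq c$.

Conversely, for a component of size $k\geq2$, take a totally positive unit different from $1$ in a totally real field of degree $k$ with Galois group $S_k$. The multiplicative relations among its conjugates span a proper $S_k$-submodule of $\Q^k$ containing $(1,\dots,1)$, so they span this line. Use a matrix in $\SL_k(\Z)$ with these eigenvalues as the block, and use $1$ on components of size one. Replace the blocks by powers with rapidly increasing exponents. Then an eigenvalue $\prod\alpha_v^{m_v}$ is a root of unity only if $m$ is constant on each component. In degree $1$ this requires a component of size one, and in higher degree it requires $\eta(\Gamma)\leq c$.

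For $c=2$, finally, $h(\gamma_2(G))$ counts the edges and $h(G/Z(G))$ the non-isolated vertices. Apply Lemma \ref{lem:power} and Theorem \ref{thm:main}.
\end{proof}

\begin{example}\label{ex:free}
The free nilpotent group $N_{r,c}$ of rank $r\geq2$ and class $c$ belongs to the complete graph, for which $\eta=r$. It has the $R_\infty$--property if and only if $c\geq2r$ by \cite{dg}, and then so do all nilpotent groups commensurable with it \cite[Proposition 3.10]{lw}. So the property is non-constant on the commensurability class of $N_{r,c}$ exactly when $c\geq3$ and $r\leq c<2r$.
\end{example}

\subsection{The smallest non-constant classes}

\begin{proof}[Proof of Theorem \ref{thm:small} (i) and (ii)]
The group $N_{2,3}$ has Hirsch length $5$, and Example \ref{ex:free} applies to it. Let $h(G)\leq4$. If $G$ has class at most $2$, it does not have the $R_\infty$--property by Lemma \ref{lem:DL}. Otherwise $\dim L=4$, $\dim L'=2$, and $C(L')$ is a hyperplane containing $L'$. An automorphism of $G$ acts on $L/C(L')$, $C(L')/L'$ and $L'/[L,L']$ by signs $\varepsilon_1$, $\varepsilon_2$ and $\varepsilon_1\varepsilon_2$. One of these is $1$, so $G$ has the property. This proves (i).

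In (ii) the lower bound is Lemma \ref{lem:DL}. For the upper bound we use the Lie algebra of the group in \cite[Remark 3.12]{lw}. Put $K=\Q(\sqrt2)$, $V=K^2$, $W=K\oplus\Q\sqrt2$ and
\[[(x,y),(x',y')]=(xy'-x'y,\ x\bar x'-\bar xx').\]
Multiplication by $\epsilon=1+\sqrt2$ on $V$ defines an integer-like automorphism with eigenvalues $\epsilon,\bar\epsilon,\epsilon^2,\bar\epsilon^2,-1$. So some group in this class lacks the $R_\infty$--property. The vectors $v\in V$ with $[v,V]\neq W$ are the $(0,y)$, and their brackets with $V$ span $K\subset W$. Hence every integer-like automorphism acts on $W/K$ by $\pm1$, and Theorem \ref{thm:main} (ii) applies.
\end{proof}

\subsection{Subgroups of every index}

The next example and proposition prove Theorem \ref{thm:small} (iii).

\begin{example}[Hirsch length $8$]
Take indices modulo $3$. Let $V=V_1\oplus V_2\oplus V_3$ with $V_i=\langle x_i,y_i\rangle$, and let $W$ be spanned by $z_1,z_2,z_3$ subject to $z_1+z_2+z_3=0$. Put $[x_i,y_i]=z_i$ and $[V_i,V_j]=0$ for $i\neq j$. Let $A$ be the $\Z$-span of all $x_i,y_i$, and define $G$ by the lattices
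\[V_\Z=A+\sum_i\Z w_i,\qquad w_i=\tfrac13(x_i+y_{i+1}),\qquad W_\Z=3^{-8}(\Z z_1+\Z z_2).\]
The map $x_i\mapsto-x_{i+1}$, $y_i\mapsto-y_{i+1}$, $z_i\mapsto z_{i+1}$ preserves both lattices and does not have eigenvalue $1$. So $G$ does not have the $R_\infty$--property.

Write a given $n\geq2$ as $n=3^{6k+j}n'$ with $3\nmid n'$, where $k\geq0$ and $1\leq j\leq6$ if $3\mid n$, and $k=j=0$ otherwise. Put
\[\tilde V=3^k\{v\in V_\Z\mid\text{the $x_1$-coordinate of $v$ lies in }\tfrac{n'}3\Z\},\qquad\tilde W=3^{-8}(\Z z_1+3^j\Z z_2).\]
Since $[V_\Z,V_\Z]\subset3^{-2}(\Z z_1+\Z z_2)\subset\tilde W$, these lattices belong to a subgroup of index $n$. We show that any automorphism $\varphi$ of this subgroup has eigenvalue $1$.

The $V_i$ are the radicals of the non-zero degenerate forms in $W^*$, so $\varphi(V_i)=V_{\pi(i)}$ for a permutation $\pi$. The relation among the $z_i$ gives $\varphi(z_i)=\delta z_{\pi(i)}$ for a common rational $\delta$, and $\delta=\pm1$ because $\varphi$ preserves $\tilde W$.
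\begin{itemize}
\item If $\pi$ is a transposition, then the eigenvalues on $W$ are $1$ and $-1$.
\item If $\pi$ is a 3-cycle, then a power of $\varphi$ maps $V_1$ to $V_2$ and $z_1$ to $\pm z_2$. For $j\geq1$ this is incompatible with preserving $\tilde W$. For $j=0$ take a prime $p\mid n'$. The brackets within $\tilde V\cap V_1$ and within $\tilde V\cap V_2$ span $n'\Z_pz_1$ and $\Z_pz_2$ over $\Z_p$, which is again a contradiction.
\item If $\pi=1$, we work over $\Z_3$, where $\tilde V=3^kV_\Z$. Then $\varphi$ preserves $A=\bigoplus_i(V_\Z\cap V_i)$. It also preserves the image of $V_\Z\cap(V_i+V_{i+1})$ in $V_\Z/A$, which is the line spanned by $w_i$. So $\varphi$ multiplies $x_i$ and $y_{i+1}$ by a common unit $c_i$ modulo $3A$. Hence $\delta=\det(\varphi|_{V_i})\equiv c_ic_{i-1}$ for all $i$, and $\delta^3\equiv(c_1c_2c_3)^2\equiv1\pmod3$. Thus $\delta=1$ and $\varphi$ is trivial on $W$.
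\end{itemize}
\end{example}

\begin{proposition}
Let $G$ be a 2-step nilpotent group with $h(G)\leq7$ which does not have the $R_\infty$--property. For infinitely many primes $p$, no subgroup of index $p$ has the $R_\infty$--property.
\end{proposition}
\begin{proof}
We may assume that some finite index subgroup has the property, so that Theorem \ref{thm:main} (ii) holds. By Lemma \ref{lem:DL} we have $Z=L'$ and $(\dim V,\dim W)\in\{(5,2),(4,3)\}$. Fix $\varphi\in\Aut(G)$ without eigenvalue $1$, and let it act on dual spaces by transposition.

Suppose that $\dim V=5$. Kronecker's classification of pencils of alternating forms \cite{sch} leaves two possibilities without a common radical. In a suitable basis of $V^*$,
\[W^*=\langle x_1\wedge y_1+x_2\wedge y_2,\ x_1\wedge y_2+x_2\wedge y_3\rangle\quad\text{or}\quad W^*=\langle x\wedge y_1+a\wedge b,\ x\wedge y_2\rangle.\]
In the first case $V^*=X\oplus\operatorname{Sym}^2X$ with $X=\Q^2$, and $W^*$ is the copy of $X$ in the $\SL_2$-module $X\otimes\operatorname{Sym}^2X$. A hyperbolic matrix in $\SL_2(\Z)$ then contradicts Theorem \ref{thm:main} (ii). In the second case the multiples of $x\wedge y_2$ are the only forms of rank $2$, and their support meets the support of each form of rank $4$ in $\langle x\rangle$. So $\varphi$ acts on $\langle x\rangle$, $\langle x,y_2\rangle/\langle x\rangle$ and $\langle x\wedge y_2\rangle$ by signs $\varepsilon_1,\varepsilon_2,\varepsilon_1\varepsilon_2$. One of them is $1$, a contradiction.

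Thus $\dim V=4$. For large $p$, the subgroups of index $p$ are the preimages of the hyperplanes of $V_\Z/pV_\Z$. So it suffices to find infinitely many $p$ for which each hyperplane is preserved by an automorphism of $G$ without eigenvalue $1$. The quadratic form $\Pf(\omega)=\omega\wedge\omega$ on $\Lambda^2V^*$ has signature $(3,3)$, and $\varphi$ multiplies it by $\det(\varphi|_V)$. We distinguish cases by its rank on $W^*$. Rank $0$ is excluded by Lemma \ref{lem:rank2}.

\textit{Rank $1$.} The radical is a plane of decomposable forms. So it equals $\alpha\wedge U$, with $\alpha\in U\subset V^*$ and $\dim U=3$. Its orthogonal complement is $\Lambda^2U+\alpha\wedge V^*$. This contains $W^*$, while $W^*\not\subset\Lambda^2U$. Hence $\varphi$ acts on $\langle\alpha\rangle$, on $V^*/U$ and on $W^*/(\alpha\wedge U)$ by signs $\varepsilon_1,\varepsilon_2,\varepsilon_1\varepsilon_2$. Again this is a contradiction.

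\textit{Rank $2$.} The radical is spanned by a form $\omega_0$ of rank $2$. Let $Y\subset V$ be the kernel of $\omega_0$, put $X=V/Y$, and let $X_\Z,Y_\Z$ be the induced lattices. All forms in $W^*$ vanish on $Y$. So $W^*/\langle\omega_0\rangle$ is a plane in $X^*\otimes Y^*$, on which the determinant is non-degenerate. Over $\C$ its isotropic lines are spanned by $\alpha_1\otimes\beta_1$ and $\alpha_2\otimes\beta_2$, for bases $\alpha_i$ of $X^*$ and $\beta_i$ of $Y^*$.

The eigenvalue of $\varphi$ on $\omega_0$ is $\det(\varphi|_X)$, so this is $-1$. Then $\varphi|_X$ has non-zero trace, as it does not have eigenvalue $1$. Its eigenvalues are therefore conjugate units in a real quadratic field $K$, and $\varphi$ does not swap the two isotropic lines. So the $\alpha_i$ and $\beta_i$ are eigenvectors. The lines of the $\alpha_i$ are defined over $K$ and conjugate, hence so are those of the $\beta_i$. Thus the eigenvalues on $Y$ are also conjugate units in $K$, and all eigenvalues of $\varphi$ are real.

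Let $p\equiv1\pmod4$ be inert in $K$. Any unit $\theta$ of $K$ satisfies $\theta^{p+1}\equiv\pm1\pmod p$, so $\theta^{(p+1)/2}$ reduces into $\F_p$. Hence $\psi=\varphi^{p(p+1)/2}$ is scalar on $X_\Z/pX_\Z$ and on $Y_\Z/pY_\Z$. It does not have eigenvalue $1$, because the exponent is odd.

For $g\in\Hom(X,Y)$, the map $1+g$ changes each form in $W^*$ by a multiple of $\omega_0$ which is linear in $g$. So there is a $k>0$ such that $1+g$ is induced by an automorphism of $G$ for all $g\in k\Hom(X_\Z,Y_\Z)$. Moreover, $\psi(1+g)$ has the same eigenvalues as $\psi$. Assume that $p\nmid k$, and let $\ell\neq0$ be a functional on $V_\Z/pV_\Z$. If $\ell$ vanishes on $Y_\Z$, then $\psi$ preserves $\ker\ell$. Otherwise $\ell\psi=\kappa\ell+\ell'$, where $\kappa\neq0$ and $\ell'$ vanishes on $Y_\Z$. Choose $g$ with $\kappa\ell g=-\ell'$. Then $\psi(1+g)$ preserves $\ker\ell$.

\textit{Rank $3$.} From $\det(\varphi|_W)^2=\det(\varphi|_V)^3$ we get $\varphi|_V\in\SL(V)$. So $\varphi$ is orthogonal on $W^*$. Its determinant there is $-1$, as elements of $\mathrm{SO}_3$ have eigenvalue $1$. Since $\SL_4(\R)$ is connected, its elements have determinant $1$ on any definite 3-dimensional subspace of $\Lambda^2V^*\otimes\R$ which they preserve. Hence $\Pf$ is indefinite on $W^*$, and so also on $W^{*\perp}$. Consider
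\[S=\Spin(W^*)\times\Spin(W^{*\perp})\longrightarrow\Spin(\Lambda^2V^*)=\SL(V).\]
The group $S$ acts on $V$ and $W$ respecting the bracket. It is simply connected and both factors are non-compact over $\R$. By strong approximation \cite[Theorem 7.12]{pr}, $S(\Q)$ is dense in the finite adelic points of $S$.

With $i=\sqrt{-1}$, the map $i\varphi|_V$ has determinant $1$ and acts on $\Lambda^2V^*$ as $-\varphi$. So it has determinant $1$ on both $W^*$ and $W^{*\perp}$. It is therefore the image of a point of $S(K)$, for some number field $K\ni i$. Let $p$ be an odd prime which splits completely in $K$, and embed $K$ in $\Q_p$. Strong approximation gives $\theta\in S(\Q)$ which preserves $V_\Z$ and $W_\Z$ and is congruent modulo $p$ to $i\varphi$ on $V_\Z$ and to $-\varphi$ on $W_\Z$. Then $\theta\varphi^{-1}$ is induced by an automorphism of $G$. It acts as $i$ on $V_\Z/pV_\Z$ and as $-1$ on $W_\Z/pW_\Z$. So it preserves every hyperplane and does not have eigenvalue $1$.
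\end{proof}

\end{document}
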